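\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\Nat}{\mathbb N}
\newcommand{\tops}{\mathsf{top}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\branch}{\mathsf{branch}}
\newcommand{\collapse}{\mathsf{collapse}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pb}{\mathsf{pb}}
\newcommand{\stars}{\mathit{stars}}
\newcommand{\op}{\mathit{op}}
\newcommand{\lb}{\texttt{[}}
\newcommand{\rb}{\texttt{]}}
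\newcommand{\st}{{\star}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof That Collapse Adds Power]{A Short Proof That Collapse Adds Power to\\ Higher-Order Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Parys: some deterministic collapsible pushdown automaton of order two recognizes a language that lies outside the whole hierarchy of deterministic higher-order pushdown automata.
Consequently, some recursion scheme of order two generates a tree that no safe scheme generates.
The type system and the milestone configurations of the original proof are not needed.
They are replaced by one finiteness lemma about automata with an infinite stack alphabet, proved by induction on the order, and by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

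Pushdown automata of order $n$ ($n$-PDA), whose stacks are nested $n$ levels deep, go back to Maslov~\cite{Mas76}.
Much of the present interest in them comes from recursion schemes.
Knapik, Niwi\'nski, and Urzyczyn~\cite{KNU02} proved that $n$-PDA generate exactly the trees of order-$n$ schemes obeying a syntactic condition called \emph{safety}.
Hague, Murawski, Ong, and Serre~\cite{HMOS08} proved that the trees of all order-$n$ schemes are exactly those generated by collapsible pushdown automata of order $n$ ($n$-CPDA), which have one more stack operation, called collapse.

For a decade it was not known whether the two hierarchies of trees differ.
Parys first separated them at order two~\cite{Par11}, and then proved that no increase of the order makes up for collapse~\cite{Par12,Par20}.

\begin{thm}[Parys]\label{thm:tree}
Some tree is generated by a $2$-CPDA, but by no $n$-PDA for any $n$.
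Equivalently, some recursion scheme of order $2$ generates a tree that is generated by no safe scheme of any order.
\end{thm}

This is a consequence of a statement about words.

\begin{thm}[Parys]\label{thm:words}
Some language is recognized by a deterministic $2$-CPDA, but by no deterministic $n$-PDA for any $n$.
\end{thm}

The complete proof in~\cite{Par20} is long.
It characterizes several kinds of runs, builds an intersection type system with productivity flags, and bounds the output of annotated stacks from both sides.
It then develops a theory of milestone configurations, from which a pumping lemma is derived.

We prove both theorems, with the same separating language, without these tools.
There are two simplifications.
First, we allow the stack alphabet to be infinite, so that a whole $k$-stack, together with instructions for the rest of the run, becomes a single symbol.
What we need from types is then the fact that symbols have only finitely many behaviors up to boundedness, and this follows by removing one order at a time.
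Second, we do not fix in advance the configurations at which a run is cut, but read them off the history of its final stack.
Milestones then become unnecessary, and pumping is an instance of the pigeonhole principle.

The results of~\cite{KNU02,HMOS08} quoted above serve only to pass between the two sentences of Theorem~\ref{thm:tree}.
Everything else is proved here.

\subsection{Related Work}

The only earlier proofs of these theorems known to us are the two versions by Parys~\cite{Par12,Par20}, and we keep their outline.
The language $U$ is taken from there; it adapts an example from~\cite{KNU02}, known as the Urzyczyn language.
The history of a stack, $k$-upper runs, the words $w_k$, the shape of the final induction (Lemma~\ref{lem:main}), and the idea of comparing bounded with unbounded outputs are also due to Parys.
Theorem~\ref{thm:finite} plays the part of the two main theorems on types in~\cite[Section~7]{Par20}.
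Our pumping lemma is tailored to the present proof, and we do not reprove the one in~\cite[Section~9]{Par20}.

The order reduction in Section~\ref{sec:reduction} adapts the one by which Hague, Kochems, and Ong~\cite{HKO16} decide unboundedness for $n$-PDA.
Following one branch of a decomposed run, at a logarithmic loss, is their idea.
They check the other branches by regular tests.
We use alternation instead, and guess sets of return states as Walukiewicz~\cite{Wal01} does for pushdown games, which spares us any appeal to regularity.
Lemma~\ref{lem:symbols} is a relative of Parys's theorem that a $\lambda$-term of a fixed type stores only boundedly many numbers~\cite{Par16}, which was proved with intersection types.
The relation $\approx$ is a variant of the equivalence of cost functions~\cite{Col13}.

For nondeterministic automata the picture is different.
Aehlig, de Miranda, and Ong~\cite{AMO05} showed that at order two collapse adds no word languages.
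Uezato~\cite{Uez26} recently showed, by a complexity argument, that some unsafe word language of order at most seven is not safe at any order.
Because of~\cite{AMO05}, a separation of that kind cannot give Theorem~\ref{thm:words}.

\section{Preliminaries}

A \emph{$0$-stack} over an alphabet $\Gamma$ is a symbol of $\Gamma$.
For $k\geq1$, a \emph{$k$-stack} is a nonempty finite sequence $\seq{s_1,\dots,s_m}$ of $(k-1)$-stacks, in which $s_m$ is topmost.
We write $\tops^k(s)$ for the topmost $k$-stack of $s$, and $|s|$ for the total number of occurrences of symbols in $s$.
There are three kinds of operations:
\begin{itemize}
\item $\rew_\gamma$, of order $0$, replaces the topmost symbol by $\gamma$;
\item $\push^k$, of order $k\geq1$, duplicates the last element of the topmost $k$-stack;
\item $\pop^k$, of order $k\geq1$, deletes that element, and is undefined if it is the only one.
\end{itemize}
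A \emph{$k$-context} $\rho$ is a stack whose topmost $k$-stack has been replaced by a hole, and $\rho[g]$ is the result of putting the $k$-stack $g$ in the hole.

A \emph{deterministic pushdown automaton of order $n$} (\emph{$n$-DPDA}) has a finite input alphabet $A$, a finite stack alphabet $\Gamma$ with an initial symbol, and a finite set of states $Q$, one of them initial and some of them accepting.
A \emph{configuration} $c=(q,s)$ consists of a state and an $n$-stack; we put $|c|=|s|$ and $\tops^k(c)=\tops^k(s)$.
Initially the stack holds just the initial symbol.
The state and the topmost symbol determine a transition of one of two forms.
A transition $(q',\op)$, where $\op$ has order at most $n$, leads from $(q,s)$ to $(q',\op(s))$.
A transition $\rd(\vec q\,)$, where $\vec q\colon A\to Q$, reads a letter $a$ and leads to $(\vec q(a),s)$.\footnote{In~\cite{Par20} a push and the subsequent rewriting form one operation, and $\vec q$ is injective.
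Such automata are easily simulated by ours.
Conversely, the automaton of Section~\ref{sec:lang} fits that format once some states are duplicated.}

A \emph{run} $R$ is a finite sequence of consecutive steps, starting in any configuration, and $R(t)$ is its configuration at \emph{time} $t$, that is, after $t$ steps.
A run is \emph{accepting} if its last state is.
The automaton \emph{recognizes} the set of words read by accepting runs from the initial configuration.

\subsection{Collapsible $2$-DPDA}

In a deterministic $2$-CPDA every occurrence of a symbol also carries a number, its \emph{link}, which the transition function does not see.
The operation $\push^1$ sets the link of the new occurrence to the current number of $1$-stacks, while $\push^2$ and $\rew_\gamma$ preserve links.
When the topmost link is $\ell$, the additional operation $\collapse$ deletes all but the lowest $\ell-1$ of the $1$-stacks.

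\section{From Word Languages to Trees}\label{sec:trees}

A tree-generating $n$-PDA or $2$-CPDA is deterministic, has no accepting states, and uses transitions $\branch(b,q_1,\dots,q_m)$ in place of $\rd$.
Executed on a stack $s$, such a transition creates a node labelled $b$, whose subtrees are generated from $(q_1,s),\dots,(q_m,s)$.
Every reachable configuration has to lead to a $\branch$ transition.

For $K\subseteq A^*$, let $t_K$ be the full $|A|$-ary tree in which the node $w\in A^*$ is labelled $1$ if $w\in K$, and $0$ otherwise.

\begin{prop}\label{prop:trees}
If an $n$-PDA generates $t_K$, then an $n$-DPDA recognizes $K$.
If $K$ is recognized by a deterministic $2$-CPDA in which every reachable configuration leads to a $\rd$ transition, then a $2$-CPDA generates $t_K$.
\end{prop}

\begin{proof}
For the first claim, replace $\branch(0,\vec q\,)$ by $\rd(\vec q\,)$, and $\branch(1,\vec q\,)$ by a step to a fresh accepting state that then performs $\rd(\vec q\,)$.
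For the second, keep in the state a bit $b$ telling whether an accepting state has occurred since the last letter was read (or since the start), and replace $\rd(\vec q\,)$ by $\branch(b,\vec q\,)$.
\end{proof}

The automaton of the next section satisfies the assumption of the second claim.
So both theorems follow once we know that no $n$-DPDA recognizes its language.

\section{The Separating Language}\label{sec:lang}

From now on $A=\{\lb,\rb,\st,\sharp\}$.
The \emph{pattern} of a word $w\in\{\lb,\rb,\st\}^*$ is obtained by erasing its stars.
If all closing brackets of $w$ are matched and some opening bracket is not, $\stars(w)$ is the number of stars preceding the last unmatched opening bracket.
In all other cases $\stars(w)=0$.
We put
\[
 U=\{w\,\sharp^{\stars(w)+1} : w\in\{\lb,\rb,\st\}^*\}\,.
\]

We recall the standard deterministic $2$-CPDA for $U$ (cf.~\cite{AMO05,Par20}).
It starts by building the stack $\seq{\seq Z,\seq X}$.
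On $\lb$ it performs $\push^1$ and $\rew_Y$, on $\rb$ it performs $\pop^1$, and on $\st$ it performs $\push^2$.
If $\rb$ is read with $X$ on top, it instead ignores all further brackets and stars, and accepts after one $\sharp$.
Otherwise the symbols $Y$ in the topmost $1$-stack correspond to the unmatched opening brackets, and a bracket preceded by $i$ stars has link $i+2$.

After the first $\sharp$ the automaton accepts if $X$ is on top.
If $Y$ is on top, it performs $\collapse$, which leaves $\stars(w)+1$ of the $1$-stacks.
It then repeatedly reads a $\sharp$ and performs $\pop^2$, and accepts as soon as $Z$ is on top.
Any unexpected letter sends it to a rejecting state that keeps reading.

\section{Overview of the Proof}

Suppose that an $n$-DPDA recognizes $U$.
For a large $N$ we feed it the words
\begin{equation}\label{eq:words}
 w_0=\lb\,,\qquad w_{k+1}=w_k^N\;\rb^N\;\lb\,,
\end{equation}
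with a long block of stars in front of every bracket.
Each $w_k$ is a balanced word followed by one opening bracket.
So, after $w_k^N$ and $j<N$ closing brackets, $\stars$ counts the stars in the first $N-j$ copies of $w_k$ and ignores those in the other copies.

Follow the topmost $k$-stack at the end of $w_{k+1}$ back in time.
We show, by induction on $k$, that it stays buried throughout some block of stars.
Suppose it surfaces in every block.
Then a finiteness theorem (Section~\ref{sec:types}) gives two numbers $j<j'$ such that closing $j$ brackets and closing $j'$ brackets produce comparable numbers of sharps, whatever lies below the topmost $k$-stack.
On the other hand, the induction hypothesis finds, in copy number $N-j$, a block that leaves no trace in the topmost $k$-stack (Section~\ref{sec:history}).
Pumping this block (Section~\ref{sec:pumping}) makes the first number of sharps unbounded and keeps the second one bounded, which is a contradiction.
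Finally, the whole $n$-stack is never buried, so the automaton cannot exist.

\section{The History of a Stack}\label{sec:history}

Let $0\leq k\leq n$, and consider a step from $c$ to $d$.
Every occurrence of a $k$-stack in $d$ has a \emph{parent} in $c$.
If the step performs $\push^j$ with $j>k$ and the occurrence lies in the new copy, its parent is the occurrence from which it was copied.
Otherwise its parent is the occurrence at the same position.
Taking parents repeatedly gives one \emph{ancestor} at each earlier time of a run.

A run is \emph{$k$-upper} if the topmost $k$-stack of its first configuration is the ancestor of the topmost $k$-stack of its last configuration.
For times $u\leq t$ of a fixed run $R$, we write $u\preceq_k t$ when the part of $R$ from $u$ to $t$ is $k$-upper.
Ancestors are unique, and taking parents preserves containment of stacks.
Hence:
\begin{enumerate}
\item[(H1)] if $u\leq t$ and $t\preceq_k T$, then $u\preceq_k t$ is equivalent to $u\preceq_k T$;
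\item[(H2)] $u\preceq_{k-1}t$ implies $u\preceq_k t$, and $u\preceq_n t$ holds for all $u\leq t$.
\end{enumerate}

\begin{lem}\label{lem:surface}
Let $1\leq k\leq n$ and $u\leq T$, and let $t$ be the least time such that $u\leq t$ and $t\preceq_{k-1}T$.
Then $|\tops^k(R(t))|\leq|R(u)|$.
\end{lem}

\begin{proof}
For $u\leq v\leq t$, take the ancestor at time $v$ of the topmost $(k-1)$-stack of $R(T)$.
Let $B(v)$ be the initial segment, ending with this ancestor, of the $k$-stack that contains it.
For $v<t$ the ancestor is not the topmost $(k-1)$-stack, so the latter is not part of $B(v)$.
An operation of order at most $k$ only modifies, copies, or deletes the topmost $(k-1)$-stack.
An operation of higher order only copies or deletes entire $k$-stacks.
In both cases $B(v+1)=B(v)$.
Thus $\tops^k(R(t))=B(t)=B(u)$, which is a part of $R(u)$.
\end{proof}

\section{Plans and Types}\label{sec:types}

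In this section and the next one we fix an $n$-DPDA $\calA$ over $A$.
We consider functions with values in $\Nat\cup\{-\infty,\infty\}$, where $\sup\emptyset=-\infty$ and $-\infty+\infty=-\infty$.
For two such functions with a common domain, $f\approx f'$ means that they equal $-\infty$ at the same points, and that they are bounded (from above, by a natural number) on the same subsets of the domain.
This equivalence is preserved by sums, by finite maxima, and by composing both functions with the same map into their domain.
It can be checked separately on each part of a finite partition of the domain.

For a configuration $c$, let
\[
 \out(c)=\sup\{m : \text{some accepting run from $c$ reads $\sharp^m$}\}\,.
\]
The \emph{$k$-head} of a configuration $(q,\rho[g])$, where $g$ is a $k$-stack, is the pair $(q,g)$.

\begin{defi}
A \emph{$k$-plan} is a sequence $\pi=\eta_0a_1\eta_1\dots a_m\eta_m$, where $m\geq1$, the $\eta_i$ are $k$-heads, and the $a_i$ are brackets.
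A run \emph{follows} $\pi$ if it is a concatenation of $k$-upper runs $R_1,\dots,R_m$ such that $R_i$ starts with $k$-head $\eta_{i-1}$, reads a word in $\st^*a_i\st^*$, and ends with $k$-head $\eta_i$.
The ends of the runs $R_i$ are called \emph{checkpoints}.
For $\eta_0=(q,g)$ and a $k$-context $\rho$ of order $n$, we put
\[
 F_\pi(\rho)=\sup\{\out(d) : \text{some run from $(q,\rho[g])$ to $d$ follows $\pi$}\}\,.
\]
\end{defi}

Plans may be arbitrarily long and may mention arbitrarily large stacks.
Nevertheless, the following holds.

\begin{thm}\label{thm:finite}
For each $k$ with $0\leq k\leq n$, the functions $F_\pi$, where $\pi$ ranges over $k$-plans, fall into finitely many classes of $\approx$.
\end{thm}

The \emph{$k$-type} of a configuration $(q,\rho[g])$ consists of its $k$-head $(q,g)$ and of the set of $k$-plans $\pi$ with $F_\pi(\rho)\neq-\infty$.
By Theorem~\ref{thm:finite}, there are only finitely many different sets $F_\pi^{-1}(-\infty)$.
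So \emph{only finitely many $k$-types have a given $k$-head}.

We deduce Theorem~\ref{thm:finite} from a lemma about a more liberal kind of automata.

\subsection{Weighted Systems}

A \emph{system of order $r\geq0$} has a finite set $Q$ of states, some of them \emph{final}, a possibly infinite stack alphabet, and an arbitrary set of \emph{rules} $(q,\gamma,X,e,\op,q')$.
Here $q,q'\in Q$, $\gamma$ is a stack symbol, $X\subseteq Q$ is a set of \emph{tests}, $e\in\Nat$ is a \emph{weight}, and $\op$ is an operation of order at most $r$.
A rule with $\op=\rew_\gamma$ leaves the stack unchanged.

A \emph{derivation} of a configuration is a finite tree of configurations with that root, in which all leaves have final states.
Every inner node $(q,s)$ uses some rule $(q,\tops^0(s),X,e,\op,q')$.
It has a \emph{main child} $(q',\op(s))$, and a \emph{side child} $(x,s)$ for each $x\in X$.
The \emph{main branch} goes from the root through main children, and the \emph{weight} of the derivation is the sum of the weights of the rules on this branch.
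Let $\val(q,s)$ be the supremum of the weights of derivations of $(q,s)$.
For a state $q$ and a symbol $\gamma$, define a function on $0$-contexts by
\[
 V_{q,\gamma}(\rho)=\val(q,\rho[\gamma])\,.
\]

\begin{lem}\label{lem:symbols}
In every system, the functions $V_{q,\gamma}$ fall into finitely many classes of $\approx$.
\end{lem}

\subsection{Reducing the Order}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:symbols}]
We use induction on the order $r$.
For $r=0$ there is a single context, and so at most three classes, according to whether the value is $-\infty$, finite, or $\infty$.
Let $\calB$ be a system of order $r\geq1$.

\smallskip\noindent\emph{Cutting derivations.}
Let $S\subseteq Q$.
An \emph{$S$-derivation} is defined like a derivation, except that $\pop^r$ may also produce the empty sequence $\seq{}$; a node with this stack must be a leaf, and its state must be in $S$.
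The \emph{exit} of an $S$-derivation is $p$ if its main branch ends in $(p,\seq{})$, and a special value $\bot$ otherwise.
For an $(r-1)$-stack $s$, let $W(q,S,p,s)$ be the supremum of the weights of $S$-derivations of $(q,\seq s)$ with exit $p$.
By convention, $(\bot,\seq s)$ has one trivial $S$-derivation, with exit $\bot$ and weight $0$, and $\val(\bot,\cdot)=0$.

Write an $r$-stack as $\bar s\cdot s$, where $s$ is its last element and $\bar s$ is the possibly empty sequence below it.
Let $S(\bar s)$ be the set of $p\in Q$ such that $(p,\bar s)$ has a derivation; it is empty if $\bar s$ is.
Cut each branch of a derivation of $(q,\bar s\cdot s)$ at the first node, if any, whose stack is $\bar s$.
Erasing $\bar s$ from the part that contains the root leaves an $S(\bar s)$-derivation of $(q,\seq s)$.
Conversely, any such $S(\bar s)$-derivation can be completed by grafting derivations at its leaves.
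Therefore
\begin{equation}\label{eq:cut}
 \val(q,\bar s\cdot s)=\max_{p\in S(\bar s)\cup\{\bot\}}\big(W(q,S(\bar s),p,s)+\val(p,\bar s)\big)\,.
\end{equation}

Next, consider an $S$-derivation of $(q,\seq s)$ with exit $p$ and weight $v$, whose root uses a rule $(q,\gamma,X,e,\op,q')$.
It yields smaller pieces: an $S$-derivation of $(x,\seq s)$ for each $x\in X$, and the following.
\begin{enumerate}
\item[(a)] If $\op$ has order less than $r$: an $S$-derivation of $(q',\seq{\op(s)})$ with exit $p$ and weight $v_1$, where $v=e+v_1$.
\item[(b)] If $\op=\pop^r$: nothing more, but $q'=p\in S$ and $v=e$.
\item[(c)] If $\op=\push^r$: for some $S'\subseteq Q$ and $p'\in S'\cup\{\bot\}$,
 \begin{itemize}
 \item an $S'$-derivation of $(q',\seq s)$ with exit $p'$ and weight $v_1$,
 \item an $S$-derivation of $(p',\seq s)$ with exit $p$ and weight $v_2$, and
 \item an $S$-derivation of $(x,\seq s)$ for each $x\in S'$,
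 \end{itemize}
 where $v=e+v_1+v_2$.
\end{enumerate}
In Case (c) we cut the subtree of the main child $(q',\seq{s,s})$ as before, at the first returns to $\seq s$, and $S'$ is the set of states at the cut points.
Conversely, in each case any such pieces can be assembled into an $S$-derivation of $(q,\seq s)$ with exit $p$ and weight $v$.

\smallskip\noindent\emph{A system of order $r-1$.}
We build a system $\calB'$, over the same alphabet, that looks for these pieces.
Its states are the tuples $(q,S,p,b)$ with $q\in Q\cup\{\bot\}$, $S\subseteq Q$, $p\in S\cup\{\bot\}$, and $b\in\{0,1\}$.
On a stack $s$, such a state asks for an $S$-derivation of $(q,\seq s)$ with exit $p$ and weight at least $b$.
The final states are the tuples $(q,S,\bot,0)$ in which $q$ is final or $q=\bot$.

A rule $(q,\gamma,X,e,\op,q')$ of $\calB$ gives the following rules of $\calB'$ for the state $(q,S,p,b)$ and the symbol $\gamma$, one for every way of making the choices below.
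For each $x\in X$, choose an exit $p_x$ and include the test $(x,S,p_x,0)$.
Then proceed according to $\op$.
\begin{enumerate}
\item[(a)] If $\op$ has order less than $r$, choose a bit $b_1$ with $b\leq e+b_1$.
 Perform $\op$ and go to $(q',S,p,b_1)$, with weight $e$.
\item[(b)] If $\op=\pop^r$, require $q'=p$ and $b\leq e$.
 Keep the stack and go to $(\bot,S,\bot,0)$, with weight $e$.
\item[(c)] If $\op=\push^r$, choose $S'$, $p'$, and bits $b_1,b_2$ with $b\leq e+b_1+b_2$.
 For each $x\in S'$, choose an exit $p'_x$ and include the test $(x,S,p'_x,0)$.
 Put $\sigma_1=(q',S',p',b_1)$ and $\sigma_2=(p',S,p,b_2)$.
 Keep the stack, and either go to $\sigma_1$ with the additional test $\sigma_2$ and weight $e+b_2$, or go to $\sigma_2$ with the additional test $\sigma_1$ and weight $e+b_1$.
\end{enumerate}
We claim the following.
\begin{enumerate}
\item[(i)] If $((q,S,p,b),s)$ has a derivation of weight $m$ in $\calB'$, then $(q,\seq s)$ has an $S$-derivation with exit $p$ and weight $v\geq\max(m,b)$.
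\item[(ii)] If $(q,\seq s)$ has an $S$-derivation with exit $p$ and weight $v\geq b$, then $((q,S,p,b),s)$ has a derivation in $\calB'$ whose weight $m$ satisfies $v+1\leq2^m$.
\end{enumerate}
Both are proved by induction on the size of the given tree.
Single leaves and trivial derivations correspond to the final states of $\calB'$, with $m=v=b=0$.

For (i), the induction hypothesis supplies all the pieces, and we assemble them.
In Case (b), $v=e=m\geq b$.
In Case (a), if $m_1$ is the weight below the main child, then $v_1\geq\max(m_1,b_1)$, so $v=e+v_1$ is at least both $m=e+m_1$ and $e+b_1\geq b$.
In Case (c), say that the rule goes to $\sigma_1$; the other option is symmetric.
Then $v_1\geq\max(m_1,b_1)$ and $v_2\geq b_2$, so $v=e+v_1+v_2$ is at least both $m=e+b_2+m_1$ and $e+b_1+b_2\geq b$.

For (ii), take the exits of the actual pieces and the bits $b_i=\min(1,v_i)$.
The constraint on $b$ holds because $v\geq b$.
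In Case (b), $v+1=e+1\leq2^e$.
In Case (a), $v+1\leq2^e(v_1+1)\leq2^{e+m_1}$.
In Case (c) we go to the state of the heavier piece, say $v_1\geq v_2$, and obtain
\[
 v+1\leq2^e(v_1+v_2+1)\leq2^{e+b_2}(v_1+1)\leq2^{e+b_2+m_1}=2^m\,.
\]

\smallskip\noindent\emph{Conclusion.}
By (i) and (ii) with $b=0$, the function $\rho\mapsto W(q,S,p,\rho[\gamma])$ is equivalent to the function $V_{(q,S,p,0),\gamma}$ of $\calB'$.
By the induction hypothesis, these functions fall into finitely many classes.
Partition the contexts $\bar s\cdot\rho$ according to $S(\bar s)$.
Equality~\eqref{eq:cut} then shows that the class of $V_{q,\gamma}$ is determined by the list of classes of the functions $\rho\mapsto W(q,S,p,\rho[\gamma])$, indexed by the pairs $(S,p)$.
There are finitely many such lists.
\end{proof}

\subsection{Storing a Plan in a Symbol}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $r=n-k$, and view an $n$-stack as an $r$-stack whose symbols are $k$-stacks.
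Operations of order at most $k$ become rewritings, while $\push^{k+j}$ and $\pop^{k+j}$ become $\push^j$ and $\pop^j$.
Imagine a \emph{token} that starts on the topmost symbol, and at each step passes from its occurrence to one having it as the parent.
A run is $k$-upper exactly when the token can end on the topmost symbol.
We build a system $\calB$ of order $r$, without tests, that simulates $\calA$ and keeps track of the token.
A symbol of $\calB$ is a $k$-stack together with a \emph{note} from $\{0,\dots,r\}$ and a \emph{list} of pairs consisting of a bracket and a $k$-head.
Notes and lists change only when we say so.

\smallskip\noindent\emph{Tracking the token.}
The \emph{level} of the token in a stack is the least $d$ such that it lies in the topmost $d$-stack.
The system stores the level $d$ in its state, and updates it as follows.
\begin{itemize}
\item Before $\push^j$, it writes $d$ as the note of the topmost symbol.
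 If $d\geq j$, the level stays the same.
 If $d<j$, it chooses whether the token passes to the upper copy (the level stays $d$) or to the lower one (the level becomes $j$).
\item The operation $\pop^j$ is forbidden if $d<j$, since it would delete the token.
 If $d>j$, the level stays the same.
 If $d=j$, the new level is the note of the uncovered symbol.
\end{itemize}
To justify the last clause, call $\pop^d(\tops^d(s))$ the \emph{base} of a stack $s$ in which the token has level $d>0$.
The base contains the token.
The following invariant is maintained: either $d=0$, or the topmost note of the base is the level of the token in the base, and the base again satisfies the invariant.
Indeed, operations of order less than $d$ do not touch the base.
A push in which the token passes to the upper copy reproduces the base.
A $\push^j$ after which the level is $j$ turns the former topmost $j$-stack, with the former level as its topmost note, into the new base.
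Finally, $\pop^d$ turns the base into the topmost $d$-stack.

\smallskip\noindent\emph{Following the plan.}
In a first phase, with all weights $0$, the system simulates $\calA$ on guessed stars and brackets.
It allows at most one bracket since the last checkpoint (or the start), and remembers this bracket in its state.
It may declare a checkpoint when $d=0$ and the first pair in the list of the topmost symbol consists of the remembered bracket and the current $k$-head.
It then removes this pair and forgets the bracket.
When a checkpoint empties the list, a second phase begins, in which $\calB$ simulates $\calA$ on sharps, with weight $1$ for each sharp.
The final states are the accepting states of $\calA$ in the second phase.
The system has finitely many states and does not depend on any plan.

Let $\pi=\eta_0a_1\eta_1\dots a_m\eta_m$ with $\eta_0=(q,g)$.
Let $\gamma$ be $g$ with note $0$ and list $(a_1,\eta_1)\dots(a_m,\eta_m)$.
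Let $\hat q$ be the first-phase state that stores $q$, level $0$, and no bracket.
For a $k$-context $\rho$, let $\hat\rho$ be $\rho$ with zero notes and empty lists.
Only the list under the token is ever consulted.
So the derivations of $(\hat q,\hat\rho[\gamma])$ describe exactly the runs from $(q,\rho[g])$ that follow $\pi$, continued by accepting runs that read only sharps.
Hence $F_\pi(\rho)=V_{\hat q,\gamma}(\hat\rho)$, and Lemma~\ref{lem:symbols} applies.
\end{proof}

\section{Pumping Lemma}\label{sec:pumping}

\begin{lem}\label{lem:pump}
For every configuration $c$ and every $L\in\Nat$ there is a number $\pb(c,L)$ with the following property.
Let $0\leq k\leq n$.
Suppose that a run from $c$ to $d$ reads $\st^{\pb(c,L)}v$, where $v\in\{\lb,\rb,\st\}^*$ has at most $L$ brackets, and that $|\tops^k(d)|\leq|c|$.
Then for every $y\in\Nat$ some run from $c$ reads a word $\st^yv'$, where $v'$ has the same pattern as $v$, and ends in a configuration with the same $k$-type as $d$.
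\end{lem}

\begin{proof}
There are finitely many triples consisting of a number $k\leq n$, a pattern of length at most $L$, and a $k$-type whose $k$-stack has at most $|c|$ symbols.
For each triple, consider the set of those $y$ for which some run from $c$ reads $\st^y$, then a word with this pattern, and ends in this $k$-type.
The set is downward closed, so it is finite or equal to $\Nat$.
Choose $\pb(c,L)$ outside all the sets that are finite.
\end{proof}

\section{Why No $n$-DPDA Recognizes $U$}

Suppose that an $n$-DPDA $\calA$ recognizes $U$, and let $w\in\{\lb,\rb,\st\}^*$.
The only word of $U$ in $w\sharp^*$ is $w\sharp^{\stars(w)+1}$.
By determinism, an accepting run on this word extends every run that reads $w$ from the initial configuration.
So such runs exist, and
\begin{equation}\label{eq:out}
 \out(c)=\stars(w)+1\quad\text{whenever $c$ is reached from the initial configuration by reading $w$.}
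\end{equation}

Choose $N$ so that, for each $k\leq n$, Theorem~\ref{thm:finite} gives fewer than $N-1$ classes.
Define the words $w_k$ by~\eqref{eq:words}, and write $w_{n+1}=a_1\dots a_L$.
We fix a run $R$ from the initial configuration that reads
\[
 \st^{y_0}a_1\,\st^{y_1}a_2\,\dots\,\st^{y_{L-1}}a_L\,.
\]
For $0\leq h\leq L$, \emph{block $h$} is the interval of times at which exactly $h$ brackets have been read, and $b_h$ is its first time.
The numbers $y_h$ are chosen from left to right, by $y_h=\pb(R(b_h),L)$.

For $k=n$, the next lemma contradicts (H2).
It therefore completes the proof of Theorem~\ref{thm:words} and, by Proposition~\ref{prop:trees}, of Theorem~\ref{thm:tree}.

\begin{lem}\label{lem:main}
Let $0\leq k\leq n$, let $a_{i+1}\dots a_{i'}=w_{k+1}$, and let $T$ be a time in block $i'$.
Then some block $h$ with $i\leq h<i'$ contains no time $t$ with $t\preceq_kT$.
\end{lem}

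\begin{proof}
We use induction on $k$.
Suppose that, on the contrary, each block $h$ with $i\leq h<i'$ contains a time $z_h\preceq_kT$.
For $0\leq x\leq N$ put $\ell_x=i+x|w_k|$, so that the $x$-th copy of $w_k$ is $a_{\ell_{x-1}+1}\dots a_{\ell_x}$.
Put also $\ell=\ell_N$.

\smallskip\noindent\emph{Two equivalent plans.}
For $1\leq j\leq N-1$, let $\pi_j$ be the $k$-plan that has $j$ closing brackets and the $k$-heads of $R(z_\ell),R(z_{\ell+1}),\dots,R(z_{\ell+j})$.
By the choice of $N$, there are $j<j'$ such that
\begin{equation}\label{eq:equiv}
 F_{\pi_j}\approx F_{\pi_{j'}}\,.
\end{equation}
Let $x=N-j$.

\smallskip\noindent\emph{A block to pump.}
We claim that there are $h$ and $t$ such that
\[
 \ell_{x-1}\leq h<\ell_x\,,\qquad b_{h+1}\leq t\leq z_{\ell_x}\,,\qquad t\preceq_kT\,,\qquad|\tops^k(R(t))|\leq|R(b_h)|\,.
\]
For $k=0$, take $h=\ell_x-1$ and $t=z_{\ell_x}$.
For $k>0$, apply the induction hypothesis to the $x$-th copy of $w_k$ and to the time $z_{\ell_x}$.
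It gives a block $h$, with $\ell_{x-1}\leq h<\ell_x$, in which no time is related to $z_{\ell_x}$ by $\preceq_{k-1}$.
Let $t$ be the least time such that $b_h\leq t$ and $t\preceq_{k-1}z_{\ell_x}$.
Then $t$ comes after block $h$, we have $t\preceq_kT$ by (H2) and (H1), and Lemma~\ref{lem:surface} gives the bound on the size.

\smallskip\noindent\emph{Pumping.}
The time $t$ lies in some block $h'$ with $h<h'\leq\ell_x<\ell$.
By (H1), the times $t,z_{h'+1},z_{h'+2},\dots,z_{\ell+j}$ cut a part of $R$ into $k$-upper runs, each reading one bracket.
Let $\pi$ be the $k$-plan formed by the $k$-heads at these times and by these brackets; it ends with $\pi_j$.
This part of $R$ follows $\pi$, and $\out(R(z_{\ell+j}))\neq-\infty$ by~\eqref{eq:out}.
So $\pi$ belongs to the $k$-type of $R(t)$.

Apply Lemma~\ref{lem:pump} to the part of $R$ from $b_h$ to $t$.
For every $y$ we obtain a run from $R(b_h)$ that reads $\st^y$, then a word with pattern $a_{h+1}\dots a_{h'}$, and ends in a configuration with the $k$-type of $R(t)$.
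From this configuration some run follows $\pi$.
Let $d_y$ be its configuration at the checkpoint corresponding to $z_\ell$, and let $\rho_y$ be the $k$-context of $d_y$.
The $k$-head of $d_y$ is the first $k$-head of both $\pi_j$ and $\pi_{j'}$, and some run from $d_y$ follows $\pi_j$.
Moreover, $d_y$ is reached from the initial configuration by reading a word $u\,\st^yv_y$, where $u$ is the word read by $R$ up to time $b_h$, and $v_y$ has pattern $a_{h+1}\dots a_\ell$.

\smallskip\noindent\emph{Counting the stars.}
In the pattern $a_1\dots a_\ell\,\rb^j$, the last unmatched opening bracket is $a_{\ell_x}$.
Since $\ell_x>h$, it comes after the $y$ inserted stars.
As some run from $d_y$ follows $\pi_j$, Equality~\eqref{eq:out} gives $F_{\pi_j}(\rho_y)>y$.

In the pattern $a_1\dots a_\ell\,\rb^{j'}$, the last unmatched opening bracket is $a_{\ell_{N-j'}}$.
Since $\ell_{N-j'}\leq\ell_{x-1}\leq h$, it lies in $u$.
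Applying~\eqref{eq:out} to every run from $d_y$ that follows $\pi_{j'}$, we get $F_{\pi_{j'}}(\rho_y)\leq|u|+1$.

Thus $F_{\pi_{j'}}$ is bounded on $\{\rho_y:y\in\Nat\}$ and $F_{\pi_j}$ is not, contrary to~\eqref{eq:equiv}.
\end{proof}

\begin{thebibliography}{HMOS08}

\bibitem[AMO05]{AMO05}
K.~Aehlig, J.~G. de~Miranda, and C.-H.~L. Ong.
Safety is not a restriction at level 2 for string languages.
In \emph{FoSSaCS 2005}, pages 490--504.

\bibitem[Col13]{Col13}
T.~Colcombet.
Regular cost functions, part I: Logic and algebra over words.
\emph{Logical Methods in Computer Science}, 9(3), 2013.

\bibitem[HKO16]{HKO16}
M.~Hague, J.~Kochems, and C.-H.~L. Ong.
Unboundedness and downward closures of higher-order pushdown automata.
In \emph{POPL 2016}. arXiv:1507.03304.

\bibitem[HMOS08]{HMOS08}
M.~Hague, A.~S. Murawski, C.-H.~L. Ong, and O.~Serre.
Collapsible pushdown automata and recursion schemes.
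In \emph{LICS 2008}, pages 452--461.

\bibitem[KNU02]{KNU02}
T.~Knapik, D.~Niwi\'nski, and P.~Urzyczyn.
Higher-order pushdown trees are easy.
In \emph{FoSSaCS 2002}, pages 205--222.

\bibitem[Mas76]{Mas76}
A.~N. Maslov.
Multilevel stack automata.
\emph{Problems of Information Transmission}, 12, 1976.

\bibitem[Par11]{Par11}
P.~Parys.
Collapse operation increases expressive power of deterministic higher order pushdown automata.
In \emph{STACS 2011}, pages 603--614.

\bibitem[Par12]{Par12}
P.~Parys.
On the significance of the collapse operation.
In \emph{LICS 2012}, pages 521--530.

\bibitem[Par16]{Par16}
P.~Parys.
A characterization of lambda-terms transforming numerals.
\emph{Journal of Functional Programming}, 26, 2016.

\bibitem[Par20]{Par20}
P.~Parys.
On the expressive power of higher-order pushdown systems.
\emph{Logical Methods in Computer Science}, 16(3:11), 2020. arXiv:2008.00650.

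\bibitem[Uez26]{Uez26}
Y.~Uezato.
Unsafe higher-order recursion schemes can generate non-context-sensitive word languages.
arXiv:2612.15314, 2026.

\bibitem[Wal01]{Wal01}
I.~Walukiewicz.
Pushdown processes: Games and model-checking.
\emph{Information and Computation}, 164(2):234--263, 2001.

\end{thebibliography}

\end{document}
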